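\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\providecommand{\wh}{\widehat}
\providecommand{\R}{\mathbb R}
\providecommand{\M}{\mathcal M}
\providecommand{\cD}{\mathcal D}
\providecommand{\bS}{\mathbf S}
\DeclareMathOperator{\supp}{supp}

\title[Strip Decoupling from the Parabola]{Strip Decoupling in $\R^3$ from Decoupling for the Parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glidewell recently proved the sharp $\ell^2(L^{10/3})$ decoupling of the paraboloid in $\R^3$ into $1\times R^{-1/2}\times R^{-1}$ strips. His proof uses refined decoupling in $\R^3$, a two-ends induction, and two-ends Furstenberg estimates. We give a short proof which uses none of these, and no wave packets. We reduce the theorem to a rotation-invariant inequality that bounds the $L^{10/3}$ norm of a function by the $L^2$ and $L^4$ norms of its smoothed square function. This inequality follows from Plancherel's theorem and decoupling for the parabola.
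\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write points of $\R^3$ as $\xi=(\xi',\xi_3)$, and let $\M(R^{-1})$ denote the $R^{-1}$-neighborhood of
$$\M=\{(\xi',|\xi'|^2):\xi'\in[-1,1]^2\}.$$
A grid of $R^{-1/2}$-squares in the $\xi'$-plane cuts $\M(R^{-1})$ into canonical caps $\theta$. A \emph{strip} $S$ is the union of the caps over one row of the grid, so that $\xi_2$ is confined to an $R^{-1/2}$-interval on $S$. If $\supp\wh F\subset\M(R^{-1})$, a partition of unity gives $F=\sum_\theta F_\theta$, with $\wh{F_\theta}$ supported in a bounded dilate of $\theta$. Put
$$F_S=\sum_{\theta\subset S}F_\theta,\qquad \bS_SF=\Big(\sum_{\theta\subset S}|F_\theta|^2\Big)^{1/2}.$$
We give a new proof of the strip decoupling theorem of Glidewell \cite{Gl}, in both of its forms.

\begin{theorem}\label{thm:strip}
Let $2\le p\le\frac{10}{3}$ and $\supp\wh F\subset\M(R^{-1})$. Then, on every ball $B_R\subset\R^3$,
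$$\|F\|_{L^p(B_R)}\lessapprox\Big(\sum_S\|F_S\|_{L^p(w_{B_R})}^2\Big)^{1/2}.$$
\end{theorem}

\begin{theorem}\label{thm:strong}
Under the same hypotheses,
$$\|F\|_{L^p(B_R)}\lessapprox\Big(\sum_S\|\bS_SF\|_{L^p(w_{B_R})}^2\Big)^{1/2}.$$
\end{theorem}

Both will follow from an inequality in which no strips appear. For $c\in\R^2$, $\delta>0$ and $N\ge4$, define a cap, its dual norm, and a weight on the dual tube by
$$\Theta(c,\delta)=\{\xi:|\xi'-c|\le\delta,\ |\xi_3-|\xi'|^2|\le\delta^2\},$$
$$|x|_{c,\delta}=\delta|x'+2x_3c|+\delta^2|x_3|,\qquad w^N_{c,\delta}(x)=\delta^4(1+|x|_{c,\delta})^{-N}.$$

\begin{definition}
A $\delta$-family is a collection of functions $F_c\in L^2(\R^3)$, indexed by a finite $\delta$-separated set of centers $\Lambda\subset\R^2$, with $\supp\wh{F_c}\subset\Theta(c,10\delta)$. We write
$$g_c=|F_c|^2*w^N_{c,\delta},\qquad F=\sum_{c\in\Lambda}F_c,\qquad g=\sum_{c\in\Lambda}g_c.$$
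For $\tau\subset\R^2$, the sums over $c\in\Lambda\cap\tau$ are denoted by $F_\tau$ and $g_\tau$.
\end{definition}

\begin{theorem}\label{thm:L2L4}
Let $2\le p\le\frac{10}{3}$ and $\delta\ge R^{-1/2}$. Every $\delta$-family with centers in $[-4,4)^2$ satisfies
$$\int|F|^p\lessapprox\Big(\int g\Big)^{2-\frac p2}\Big(\int g^2\Big)^{\frac p2-1}.$$
\end{theorem}

Strip decoupling was introduced by Demeter \cite{De}, who proved the $\ell^p(L^p)$ version for $p\le3$. He also showed that the $\ell^2$ version for $p\le 3$ follows from the reverse square-function estimate, a proof of which has recently been announced \cite{Te}. The only earlier proof of the full range that we know of is Glidewell's. Following Wang--Wu \cite{WW1}, he makes the wave packet statistics uniform by repeated pigeonholing and then runs a two-ends induction. The two-ends case is settled by refined decoupling in $\R^3$ \cite{GIOW} and the two-ends Furstenberg estimate \cite{WW2}, which in turn rests on the Furstenberg set theorem \cite{RW}.

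The proof below quotes three results, all in one or two dimensions: decoupling for the parabola \cite{BD}, C\'ordoba's $L^2$ maximal estimate \cite{Co}, and Rubio de Francia's inequality \cite{RdF}. C\'ordoba's estimate is the only incidence geometry in the argument. Rubio de Francia's inequality is needed only for Theorem \ref{thm:strip}, and it is used in \cite{Gl} as well.

Here is the idea. As Glidewell points out, the $\ell^2$ sum over strips does not survive the usual trilinear broad-narrow argument. We instead work with Theorem \ref{thm:L2L4}, which is invariant under rotations and parabolic rescaling. It reduces to a bilinear estimate for two small groups of caps separated in the $\xi_1$ direction. We prove this estimate by passing repeatedly from caps of size $\delta$ to caps of size $M\delta$, where $M$ is a small power of $R$. In the bilinear $L^4$ norm, Plancherel's theorem splits each $M\delta$-cap into $\delta\times M\delta$ \emph{columns} $\omega$ at no cost. We cut each $F_\omega$ according to the size $A$ of the ratio $|F_\omega|^2/g_\omega$. On such a piece the $L^4$ quantity grows by a factor of at most $A$. However, a column lies near a parabolic cylinder, and decoupling for the parabola shows that the $L^2$ quantity drops by a factor of $A^{2}$. At $p=\frac{10}{3}$ these effects cancel:
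$$(A^{-2})^{1/3}A^{2/3}=1.$$

Several of the steps come from earlier work. Interpolating between $L^2$ and $L^4$, and using that the tube directions of a strip are coplanar, are both central in \cite{Gl}. Guth--Maldague--Oh \cite{GMO} reach the exponent $\frac{10}{3}$ for small caps by combining an $L^2$ bound for tubes with trilinear restriction and refined decoupling. Splitting into columns and then decoupling on a cylinder is the basic step of Demeter--Wu \cite{DW}, who build on Fan--Staffilani--Wang--Wilson \cite{FSWW}. Modifying the function from fine to coarse scales is in the spirit of the pruning of Guth--Maldague--Wang \cite{GMW}. What we add is Theorem \ref{thm:L2L4} and its proof by the cancellation above.

The rest of this section contains an application, an example, and our notation. Section \ref{sec:reduction} deduces Theorems \ref{thm:strip} and \ref{thm:strong} from Theorem \ref{thm:L2L4}. Section \ref{sec:bilinear} reduces Theorem \ref{thm:L2L4} to an estimate for one column, and Section \ref{sec:column} proves that estimate.

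\subsection{Application to Bilinear Restriction}
Our bilinear estimate also recovers the local form of Tao's theorem \cite{Tao} in $\R^3$. This is not used later.

\begin{corollary}
If $\wh{F_1}$ and $\wh{F_2}$ are supported in subsets of $\M(R^{-1})$ at distance $\sim1$, then $\|F_1F_2\|_{5/3}\lessapprox R^{-1}\|F_1\|_2\|F_2\|_2$.
\end{corollary}

\begin{proof}
View $F_1,F_2$ as sums of $\delta$-families with $\delta=R^{-1/2}$. When $|c-\tilde c|\sim1$ we have $w^N_{c,\delta}*w^N_{\tilde c,\delta}\lesssim\delta^5$, so $\int g_1g_2\lesssim R^{-5/2}\|F_1\|_2^2\|F_2\|_2^2$. Now cut the supports into small squares as in Subsection \ref{subsec:broad} and apply Proposition \ref{prop:bilinear}.
\end{proof}

\subsection{Sharp Example for Theorem \ref{thm:L2L4}}
Demeter's bush \cite{De} shows that Theorem \ref{thm:strip} fails for $p>\frac{10}{3}$, and it does the same for Theorem \ref{thm:L2L4}. Take $\delta=R^{-1/2}$ and $\sim R$ centers, and let each $\wh{F_c}$ be a nonnegative bump of integral one. Then $|F|\gtrsim R$ near the origin, while
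$$\int g\sim R^3,\qquad \int g^2\lesssim\sum_{c,\tilde c}\frac{R^{3/2}}{\delta+|c-\tilde c|}\lesssim R^{7/2}.$$
The inequality therefore requires $p\le\frac52+\frac p4$, that is, $p\le\frac{10}{3}$.

\subsection{Notation}\label{subsec:notation}
Throughout, $R$ is large. Constants in $\lesssim$ and $\sim$ may depend on $N$ and on the number of steps in an induction, but not on scales or functions. By $X\lessapprox Y$ we mean that $X\lesssim_\eta R^\eta Y$ for every $\eta>0$. If $B_R$ has center $x_0$, then $w_{B_R}(x)=(1+|x-x_0|^2/R^2)^{-N_0}$, where $N_0$ is fixed and arbitrarily large. We fix a Schwartz function $\psi$ with $|\psi|\ge1$ on $[-1,1]^3$ and with $\wh\psi$ supported in the unit ball.

\emph{Rescaling.} Let $\rho(\xi')=U(\xi'-b)/d$, where $U$ is a rotation, $b\in\R^2$ and $d>0$. The affine map
$$\xi\mapsto\big(\rho(\xi'),\ d^{-2}(\xi_3-2b\cdot\xi'+|b|^2)\big)$$
sends $\Theta(c,\delta)$ to $\Theta(\rho(c),\delta/d)$. The dual variable $\tilde x=(dU(x'+2x_3b),d^2x_3)$ satisfies $|\tilde x|_{\rho(c),\delta/d}=|x|_{c,\delta}$. A $\delta$-family thus becomes a $(\delta/d)$-family with centers $\rho(c)$, and $|F_c|$ and $g_c$ simply undergo this change of variables.

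\emph{Weights.} Fix a smooth $\wh\varphi$ which equals $1$ near $\Theta(0,1)$ and is supported in $\Theta(0,2)$. Rescaling gives functions $\varphi_{c,\delta}$ with $|\varphi_{c,\delta}|\lesssim w^N_{c,\delta}$, whose Fourier transforms equal $1$ near $\Theta(c,\delta)$ and are supported in $\Theta(c,2\delta)$. We often use the Cauchy--Schwarz inequality in the form $|f*\phi|^2\le\|\phi\|_1\,|f|^2*|\phi|$. For a $\delta$-family, $F_c=F_c*\varphi_{c,10\delta}$ and the Fourier supports have bounded overlap. Hence
\begin{equation}\label{eq:basic}
|F_c|^2\lesssim g_c,\qquad \|F\|_2^2\lesssim\sum_c\|F_c\|_2^2\sim\int g.
\end{equation}
We discard any $F_c$ that vanishes identically, so that $g_c>0$. The triangle inequality for $|\cdot|_{c,\delta}$ gives
\begin{equation}\label{eq:moderate}
g_c(x+y)\le(1+|y|_{c,\delta})^Ng_c(x),
\end{equation}
and likewise for $w^N_{c,\delta}$. Consequently, for $\kappa\ge0$,
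\begin{equation}\label{eq:absorb}
\int(1+|y|_{c,\delta})^N\kappa(y)\,dy\lesssim1\quad\Longrightarrow\quad w^N_{c,\delta}*\kappa\lesssim w^N_{c,\delta}\ \text{ and }\ g_c*\kappa\lesssim g_c.
\end{equation}

\medskip
\noindent{\it Use of AI declaration}. The argument and the text of this note were produced by an AI system.

\section{Reduction of Strip Decoupling to Theorem \ref{thm:L2L4}}\label{sec:reduction}

Assuming Theorem \ref{thm:L2L4}, we prove the following statement. The lines in it need not be parallel.

\begin{prop}\label{prop:lines}
Let $2\le p\le\frac{10}{3}$ and $\delta=C_0R^{-1/2}$, with $C_0\ge1$ fixed. Let $\Lambda\subset[-4,4)^2$ be $R^{-1/2}$-separated and partitioned into sets $S$, each contained in a line. If $f_c\in L^p(\R^3)$ and $\supp\wh{f_c}\subset\Theta(c,\delta)$ for $c\in\Lambda$, then
$$\Big\|\sum_cf_c\Big\|_{L^p(B_R)}\lessapprox\Big(\sum_S\|\sigma_S\|_p^2\Big)^{1/2},\qquad\text{where }\ \sigma_S=\Big(\sum_{c\in S}|f_c|^2\Big)^{1/2}.$$
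\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:strip} and \ref{thm:strong}]
Let $\psi_R(x)=\psi((x-x_0)/R)$. Then $1_{B_R}\le|\psi_R|^p\lesssim w_{B_R}$, and multiplication by $\psi_R$ enlarges Fourier supports by at most $R^{-1}$. For Theorem \ref{thm:strong}, apply Proposition \ref{prop:lines} to the functions $\psi_RF_\theta$.

For Theorem \ref{thm:strip}, apply it to the functions $P_J(\psi_RF_S)$. Here $J$ runs over a partition of $\R$ into $R^{-1/2}$-intervals, and $P_J$ is the Fourier projection to $\{\xi_1\in J\}$. Rubio de Francia's inequality \cite{RdF} states that $\|(\sum_J|P_Jf|^2)^{1/2}\|_{L^p(\R)}\lesssim\|f\|_{L^p(\R)}$ for disjoint intervals $J$ and $2\le p<\infty$. Applied in $x_1$, it gives $\|\sigma_S\|_p\lesssim\|\psi_RF_S\|_p$.
\end{proof}

\subsection{The Planar Maximal Estimate}
C\'ordoba's theorem \cite{Co} is the following. For $r>0$ and $L\ge2$, the maximal averaging operator over all $r\times Lr$ rectangles in $\R^2$ containing a given point has norm $O((\log L)^{1/2})$ on $L^2(\R^2)$.

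\begin{lemma}\label{lem:cordoba}
For $S$ and $\delta$ as in Proposition \ref{prop:lines} and any functions $u_c\ge0$,
$$\Big\|\sum_{c\in S}u_c*w^N_{c,\delta}\Big\|_2\lessapprox\Big\|\sum_{c\in S}u_c\Big\|_2.$$
\end{lemma}

\begin{proof}
By duality, it is enough to show that $\|\max_{c\in S}v*w^N_{c,\delta}\|_2\lessapprox\|v\|_2$ for $v\ge0$. Rescaling with $d=1$, we may assume that $S\subset[-6,6]\times\{0\}$. Let
$$T_c=\{|x_1+2c_1x_3|\le\delta^{-1},\ |x_2|\le\delta^{-1},\ |x_3|\le\delta^{-2}\}.$$
Since $N\ge4$, we have $w^N_{c,\delta}\lesssim\sum_{l\ge0}2^{-l}|2^lT_c|^{-1}1_{2^lT_c}$. An average over $2^lT_c$ is an average in $x_2$ that does not depend on $c$, followed by an average over a parallelogram in $(x_1,x_3)$. The parallelogram lies in a rectangle with sides $\sim2^l\delta^{-1}$ and $\sim2^l\delta^{-2}$. Apply C\'ordoba's theorem for each fixed $x_2$, and sum in $l$.
\end{proof}

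\subsection{Proof of Proposition \ref{prop:lines}}
Splitting $\Lambda$ into $O(1)$ classes, we may assume that it is $\delta$-separated. Let $a_S=\|\sigma_S\|_p$. Discard the sets with $a_S=0$ and normalize so that $\sum_Sa_S^2=1$. Since $f_c=f_c*\varphi_{c,\delta}$, we have $\|f_c\|_\infty\lesssim\|f_c\|_p$, and so $\sigma_S\lesssim R^{1/4}a_S$. For dyadic $R^{-3}\le\lambda\lesssim R^{1/4}$ and $c\in S$, define
$$X_{S,\lambda}=\{\lambda a_S<\sigma_S\le2\lambda a_S\},\qquad F_c^\lambda=(f_c1_{X_{S,\lambda}})*\varphi_{c,\delta}.$$
For each $\lambda$ this is a $\delta$-family, with sums $F^\lambda$ and $g^\lambda$. There are $O(R)$ centers, so $|\sum_cf_c-\sum_\lambda F^\lambda|\lesssim R^{-2}$, and this error is $O(1)$ in $L^p(B_R)$. There are $O(\log R)$ values of $\lambda$, so it remains to show that $\|F^\lambda\|_p\lessapprox1$.

By Cauchy--Schwarz and \eqref{eq:absorb}, $g_c^\lambda\lesssim(|f_c|^21_{X_{S,\lambda}})*w^N_{c,\delta}$. Therefore
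$$\int g^\lambda\lesssim\sum_S\int_{X_{S,\lambda}}\sigma_S^2\le\sum_S(\lambda a_S)^{2-p}a_S^p=\lambda^{2-p}.$$
By the triangle inequality in $S$ and Lemma \ref{lem:cordoba},
$$\|g^\lambda\|_2\lessapprox\sum_S\Big(\int_{X_{S,\lambda}}\sigma_S^4\Big)^{1/2}\lesssim\sum_S\big((\lambda a_S)^{4-p}a_S^p\big)^{1/2}=\lambda^{\frac{4-p}{2}}.$$
Theorem \ref{thm:L2L4} now gives $\int|F^\lambda|^p\lessapprox\lambda^{(2-p)(2-\frac p2)+(4-p)(\frac p2-1)}=1$. \qed

\section{Proof of Theorem \ref{thm:L2L4}}\label{sec:bilinear}

The main step is a bilinear version of the case $p=\frac{10}{3}$.

\begin{prop}\label{prop:bilinear}
Fix $k\ge2$ and $N\ge4$. Let $10\le M\le R$ and $\delta\ge M^{-k}$. Consider two $\delta$-families, with sums $F_1,g_1$ and $F_2,g_2$, whose sets of centers $\Lambda_1$ and $\Lambda_2$ lie within distance $1/M$ of $(-1,0)$ and $(1,0)$, respectively. Then
$$\int|F_1F_2|^{5/3}\lessapprox M^4\Big(\int g_1\int g_2\Big)^{1/6}\Big(\int g_1g_2\Big)^{2/3}.$$
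\end{prop}

\subsection{Reduction to the Bilinear Estimate}\label{subsec:broad}
We use the bilinear form of the Bourgain--Guth argument \cite{BG}.

\begin{proof}[Proof of Theorem \ref{thm:L2L4} from Proposition \ref{prop:bilinear}]
The case $p=2$ is in \eqref{eq:basic}, so by H\"older's inequality we may take $p=\frac{10}{3}$. Fix a large integer $n$ and let $M=\lceil R^{1/(2n)}\rceil$, so that $\delta\ge M^{-n}$. For $0\le j\le n$, let $\cD_j$ be the partition of $[-4,4)^2$ into half-open squares of side $8M^{-j}$. Put
$$\Phi(\tau)=\Big(\int g_\tau\Big)^{1/3}\Big(\int g_\tau^2\Big)^{2/3}.$$
A square $\tau\in\cD_n$ contains $O(1)$ centers, so $\int|F_\tau|^{10/3}\lesssim\int g_\tau^{5/3}\le\Phi(\tau)$.

For $\tau\in\cD_j$ with $j<n$, we have the pointwise bound
\begin{equation}\label{eq:BG}
|F_\tau|\le9\max_{\tau_1}|F_{\tau_1}|+M^2\max_{\tau_1,\tau_2}|F_{\tau_1}F_{\tau_2}|^{1/2}.
\end{equation}
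Here $\tau_1,\tau_2\in\cD_{j+1}$ are children of $\tau$, and in the second maximum their closures are disjoint. To see \eqref{eq:BG}, let $\tau_1$ give the largest term. At most nine children touch $\tau_1$, and any other child satisfies $|F_{\tau_2}|\le|F_{\tau_1}F_{\tau_2}|^{1/2}$.

Take such a pair $\tau_1,\tau_2$, of side $s$, and cut each into $4M^2$ equal squares. Choose one small square from each, and let $2d$ be the distance between their midpoints. Then $s/2\le d\le6$. Rescale so that these midpoints become $(\mp1,0)$. The small squares now lie within $1/M$ of these points, and $\delta/d\ge M^{-n-1}$. Thus Proposition \ref{prop:bilinear} applies with $k=n+1$, and the Jacobians on its two sides cancel. Summing over the small squares gives
$$\int|F_{\tau_1}F_{\tau_2}|^{5/3}\lessapprox M^{O(1)}\Phi(\tau).$$
Iterating \eqref{eq:BG} $n$ times and bounding maxima by sums, we obtain
$$\int|F|^{10/3}\lessapprox M^{O(1)}\sum_{j=0}^n\sum_{\tau\in\cD_j}\Phi(\tau)\lesssim M^{O(1)}\Big(\int g\Big)^{1/3}\Big(\int g^2\Big)^{2/3}.$$
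The last step uses H\"older's inequality and $\sum_{\tau\in\cD_j}g_\tau^2\le g^2$. The exponent of $M$ is an absolute constant, so the loss is $R^{O(1/n)}$, and $n$ is arbitrary.
\end{proof}

\subsection{Columns and Level Sets}
For $m\ge1$, an \emph{$m$-column} of a $\delta$-family is a nonempty set of its centers lying in a rectangle $\{|c_1-a_1|\le\delta,\ |c_2-a_2|\le m\delta\}$. An $m$-column $\omega$ has $O(m)$ elements, so by \eqref{eq:basic},
\begin{equation}\label{eq:trivial}
|F_\omega|^2\lesssim m\,g_\omega.
\end{equation}
The next estimate, proved in Section \ref{sec:column}, says that $|F_\omega|^2/g_\omega$ is rarely large.

\begin{prop}\label{prop:column}
If $\omega$ is an $m$-column and $m\le R$, then
$$\int\frac{|F_\omega|^6}{g_\omega^2}\lessapprox\int g_\omega.$$
\end{prop}

In the rest of this section we prove Proposition \ref{prop:bilinear} by induction on $k$, for all $N$ simultaneously. If $\delta\ge M^{-2}$, then each family has $O(M^2)$ members. Hence $|F_i|^2\lesssim M^2g_i$, and H\"older's inequality gives the result. This settles $k=2$. Now assume the proposition for $k$, let $M^{-k-1}\le\delta<M^{-2}$, and put
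$$\Delta=M\delta,\qquad\text{so that}\quad \Delta\ge M^{-k}\quad\text{and}\quad\Delta^2\le\delta\le\Delta/10.$$
We will write each $F_i$ as a sum of $O(\log M)$ functions that come from $\Delta$-families.

Choose a maximal $\Delta$-separated subset $\Lambda_i'\subset\Lambda_i$, and assign each $c\in\Lambda_i$ to one $b\in\Lambda_i'$ with $|c-b|\le\Delta$. Sort the centers assigned to $b$ by the integer $j$ for which $j\delta\le c_1<(j+1)\delta$. This produces a collection $\Omega_b$ of $M$-columns. Because
$$\xi_3-2b\cdot\xi'+|b|^2=(\xi_3-|\xi'|^2)+|\xi'-b|^2,$$
the column $\omega\in\Omega_b$ with index $j$ has $\wh{F_\omega}$ supported in the parallelepiped
$$Q_\omega=\{|\xi_1-j\delta|\le11\delta,\ \ |\xi_2-b_2|\le2\Delta,\ \ |\xi_3-2b\cdot\xi'+|b|^2|\le5\Delta^2\}.$$
On its concentric double we have $|\xi'-b|\le6\Delta$, so the same identity gives $2Q_\omega\subset\Theta(b,10\Delta)$.

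Let $\wh{\phi_\omega}$ be an affine image of a fixed bump function, equal to $1$ on $Q_\omega$ and supported in $2Q_\omega$. Then $|\phi_\omega(y)|$ is an $L^1$-normalized, rapidly decreasing function of
$$\big(\delta(y_1+2b_1y_3),\ \Delta(y_2+2b_2y_3),\ \Delta^2y_3\big).$$
For $c\in\omega$ we have $|y|_{c,\delta}\le\delta|y'+2y_3b|+\Delta^2|y_3|$. Hence both $|\phi_\omega|$ and $w^{N+4}_{b,\Delta}$ satisfy the hypothesis of \eqref{eq:absorb}, and
\begin{equation}\label{eq:kappa}
g_\omega*\kappa_\omega\lesssim g_\omega,\qquad\text{where }\ \kappa_\omega=|\phi_\omega|*w^{N+4}_{b,\Delta}.
\end{equation}

By \eqref{eq:trivial}, $\R^3$ is partitioned by the sets
$$E_\omega^1=\{|F_\omega|^2\le g_\omega\},\qquad E_\omega^A=\{\tfrac A2g_\omega<|F_\omega|^2\le Ag_\omega\}\quad(A\text{ dyadic},\ 2\le A\lesssim M).$$
Define
$$H_\omega^A=(F_\omega1_{E_\omega^A})*\phi_\omega,\qquad H_b^A=\sum_{\omega\in\Omega_b}H_\omega^A.$$
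For each $A$ and $i$, the functions $(H_b^A)_{b\in\Lambda_i'}$ form a $\Delta$-family. Its sums, taken with the exponent $N+4$, are
$$H_i^A=\sum_{b\in\Lambda_i'}H_b^A,\qquad h_i^A=\sum_{b\in\Lambda_i'}|H_b^A|^2*w^{N+4}_{b,\Delta}.$$
Since $F_\omega=F_\omega*\phi_\omega$, we have the exact decomposition $F_i=\sum_AH_i^A$.

\subsection{$L^2$ and $L^4$ Estimates}

\begin{lemma}\label{lem:L2}
We have $\int h_i^A\lessapprox A^{-2}\int g_i$.
\end{lemma}

\begin{proof}
For fixed $b$, the sets $2Q_\omega$ with $\omega\in\Omega_b$ have bounded overlap. By Plancherel's theorem,
$$\int h_i^A\sim\sum_{b\in\Lambda_i'}\|H_b^A\|_2^2\lesssim\sum_{b\in\Lambda_i'}\sum_{\omega\in\Omega_b}\int_{E_\omega^A}|F_\omega|^2.$$
If $A=1$, the integrand is at most $g_\omega$. If $A\ge2$, it is at most $4A^{-2}|F_\omega|^6/g_\omega^2$, and we apply Proposition \ref{prop:column}.
\end{proof}

\begin{lemma}\label{lem:L4}
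We have $\int h_1^{A_1}h_2^{A_2}\lesssim\min(A_1,A_2)\int g_1g_2$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to obtain the factor $A_1$. Fix $b\in\Lambda_1'$ and $\tilde b\in\Lambda_2'$. We claim that the sets $2Q_\omega+2Q_{\tilde\omega}$, with $\omega\in\Omega_b$ and $\tilde\omega\in\Omega_{\tilde b}$, have bounded overlap. Suppose that $\xi+\tilde\xi=\zeta+\tilde\zeta$, where $\xi,\zeta$ lie in doubled boxes of $\Omega_b$ and $\tilde\xi,\tilde\zeta$ lie in doubled boxes of $\Omega_{\tilde b}$. Then $v=\xi-\zeta=\tilde\zeta-\tilde\xi$ satisfies
$$|v_2|\le8\Delta,\qquad|v_3-2b\cdot v'|\le20\Delta^2,\qquad|v_3-2\tilde b\cdot v'|\le20\Delta^2.$$
So $|(\tilde b-b)\cdot v'|\le20\Delta^2$. Since $\tilde b_1-b_1\ge1$ and $|\tilde b_2-b_2|\le2/M$, we get
$$|v_1|\le20\Delta^2+16\Delta/M\le36\delta.$$
The sum thus determines both column indices up to $O(1)$, which proves the claim.

By Plancherel's theorem, for all $y,\tilde y\in\R^3$,
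$$\int|H_b^{A_1}(x-y)H_{\tilde b}^{A_2}(x-\tilde y)|^2dx\lesssim\sum_{\omega\in\Omega_b}\sum_{\tilde\omega\in\Omega_{\tilde b}}\int|H_\omega^{A_1}(x-y)H_{\tilde\omega}^{A_2}(x-\tilde y)|^2dx.$$
On the right we use the level set in the first factor only:
$$|H_\omega^{A_1}|^2\lesssim A_1\,g_\omega*|\phi_\omega|,\qquad|H_{\tilde\omega}^{A_2}|^2\lesssim|F_{\tilde\omega}|^2*|\phi_{\tilde\omega}|.$$
Integrate against $w^{N+4}_{b,\Delta}(y)\,w^{N+4}_{\tilde b,\Delta}(\tilde y)$, sum in $b$ and $\tilde b$, and apply \eqref{eq:kappa}. This gives
\begin{equation}\label{eq:half}
\int h_1^{A_1}h_2^{A_2}\lesssim A_1\sum_{\tilde\omega}\int g_1\cdot\big(|F_{\tilde\omega}|^2*\kappa_{\tilde\omega}\big),
\end{equation}
where $\tilde\omega$ now runs over all the columns of the second family.

The second factor is handled by orthogonality. As $\wh{g_1}$ is supported in $\{|\xi'|\le20\delta\}$, the integral $\int g_1(x+y)F_c(x)\overline{F_{\tilde c}(x)}\,dx$ vanishes unless $|c-\tilde c|\le40\delta$. Expanding the square and using $g_1\ge0$ and \eqref{eq:basic}, we find
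$$\int g_1(x+y)|F_{\tilde\omega}(x)|^2dx\lesssim\int g_1(x+y)g_{\tilde\omega}(x)\,dx.$$
Integrate against $\kappa_{\tilde\omega}(y)$ and apply \eqref{eq:kappa} again. Each integral on the right of \eqref{eq:half} is then $\lesssim\int g_1g_{\tilde\omega}$, and we sum in $\tilde\omega$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:bilinear}]
Apply the induction hypothesis to the $\Delta$-families, with $N+4$ in place of $N$. By Lemmas \ref{lem:L2} and \ref{lem:L4},
\begin{align*}
\int|H_1^{A_1}H_2^{A_2}|^{5/3}&\lessapprox M^4\Big(\int h_1^{A_1}\int h_2^{A_2}\Big)^{1/6}\Big(\int h_1^{A_1}h_2^{A_2}\Big)^{2/3}\\
&\lessapprox M^4\,\frac{\min(A_1,A_2)^{2/3}}{(A_1A_2)^{1/3}}\Big(\int g_1\int g_2\Big)^{1/6}\Big(\int g_1g_2\Big)^{2/3}.
\end{align*}
The fraction is at most $1$. Since $F_1F_2$ is the sum of the $O((\log M)^2)$ products $H_1^{A_1}H_2^{A_2}$, the triangle inequality closes the induction.
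\end{proof}

\section{Weighted Decoupling for Columns}\label{sec:column}

It remains to prove Proposition \ref{prop:column}. It is a weighted form of the planar refined decoupling of Guth--Iosevich--Ou--Wang \cite{GIOW}; see \cite{CLPY} for another weighted formulation. We follow the iteration of \cite{GIOW}, with H\"older's inequality in place of pigeonholing. The input is decoupling for the parabola.

\begin{theorem}[Bourgain--Demeter \cite{BD}]\label{thm:BD}
Let $C,K\ge1$ and $\eta>0$. For integers $|j|\le CK$, let $u_j\in L^6(\R^2)$ have Fourier support in $\{(s,t):|s-j/K|\le C/K,\ |t-s^2|\le C/K^2\}$. Then
$$\Big\|\sum_ju_j\Big\|_6^6\lesssim_{C,\eta}K^\eta\Big(\sum_j\|u_j\|_6^2\Big)^3.$$
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:column}]
Let $D(m)$ be the least constant such that $\int|F_\omega|^6g_\omega^{-2}\le D(m)\int g_\omega$ for every $m$-column of every family. By \eqref{eq:trivial}, $D(m)\lesssim m^3$. We will show that
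\begin{equation}\label{eq:recursion}
D(m)\lesssim_\eta m^\eta D(m^{1/2})\qquad\text{for every }\eta>0.
\end{equation}
Applying this $n$ times gives $D(m)\lesssim_{\eta,n}m^{2\eta+3\cdot2^{-n}}$, which proves the proposition.

After rescaling, $\delta=1$ and $\omega\subset[-1,1]\times[-m,m]$. Let $K=m^{1/2}$, and split $\omega$ into the $K$-columns
$$\omega_j=\{c\in\omega:jK\le c_2<(j+1)K\},$$
omitting the empty ones. Put $Ly=(y',my_3)$. For $c\in\omega$ we have $|y|_{c,1}\lesssim|Ly|$, so \eqref{eq:moderate} gives
\begin{equation}\label{eq:box}
g_{\omega_j}(x+y)\lesssim(1+|Ly|)^Ng_{\omega_j}(x).
\end{equation}
Tile $\R^3$ by boxes $P=x_P+L^{-1}[0,1)^3$, and let $\psi_P(x)=\psi(L(x-x_P))$. Then $\wh{\psi_P}$ is supported in $\{|\xi'|\le1,\ |\xi_3|\le m\}$. On the Fourier support of $F_{\omega_j}$ we have $|\xi_1|\lesssim1$ and $|\xi_2|\lesssim m$. Therefore the Fourier support of $\psi_PF_{\omega_j}$ lies in
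$$\{|\xi_2-jK|\lesssim K,\ \ |\xi_3-\xi_2^2|\lesssim K^2\}.$$
In the variables $(s,t)=(\xi_2/m,\xi_3/m^2)$, this is the set in Theorem \ref{thm:BD}. Apply that theorem for each fixed $x_1$, then Minkowski's inequality in $x_1$, and then H\"older's inequality in $j$. We obtain
$$\|\psi_PF_\omega\|_6^6\lesssim_\eta m^\eta\Big(\sum_j\|\psi_PF_{\omega_j}\|_6^2\Big)^3\le m^\eta\Big(\sum_jg_{\omega_j}(x_P)\Big)^2\sum_j\frac{\|\psi_PF_{\omega_j}\|_6^6}{g_{\omega_j}(x_P)^2}.$$
Now $\sum_jg_{\omega_j}=g_\omega$. Divide by $g_\omega(x_P)^2$ and use \eqref{eq:box} on both sides:
$$\int_P\frac{|F_\omega|^6}{g_\omega^2}\lesssim_\eta m^\eta\sum_j\int\frac{|F_{\omega_j}(x)|^6}{g_{\omega_j}(x)^2}\,(1+|L(x-x_P)|)^{2N}|\psi_P(x)|^6\,dx.$$
Since $\psi$ is Schwartz, $\sum_P(1+|L(x-x_P)|)^{2N}|\psi_P(x)|^6\lesssim1$. Summing over $P$ gives
$$\int\frac{|F_\omega|^6}{g_\omega^2}\lesssim_\eta m^\eta\sum_j\int\frac{|F_{\omega_j}|^6}{g_{\omega_j}^2}\le m^\eta D(K)\int g_\omega,$$
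which is \eqref{eq:recursion}.
\end{proof}

\end{document}
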